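\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rk}{rk}

\title[Gorenstein Hilbert functions up to a bounded shift]{A classification of Gorenstein Hilbert functions\\ up to a bounded shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The problem of characterizing the Hilbert functions of graded artinian Gorenstein algebras goes back to Stanley's work of 1978. We solve it up to terms of lower order, in every socle degree $e$ and in characteristic zero. We exhibit one family of binomial inequalities, each involving three consecutive entries, which all Gorenstein Hilbert functions satisfy. Conversely, every symmetric sequence that satisfies the same inequalities, after the arguments of the binomials are shifted by a constant depending only on $e$, is a Gorenstein Hilbert function.

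It follows that, in large codimension and up to a factor $1+o(1)$, the set of Gorenstein Hilbert functions is convex in logarithmic coordinates. This is a strong asymptotic form of the Gorenstein Interval Conjecture. With the same precision, every symmetric $O$-sequence becomes Gorenstein once its strict local minima are doubled.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $A$ be a \emph{standard graded artinian} $k$-algebra. Its \emph{Hilbert function} (HF) is the sequence $h=(1,h_1,\dots,h_e)$ of the nonzero dimensions $h_i=\dim_kA_i$. We call $r=h_1$ the \emph{codimension} and $e$ the \emph{socle degree}. The algebra $A$, and also $h$, is \emph{Gorenstein} if $h_e=1$ and all the pairings $A_i\times A_{e-i}\to A_e$ are perfect. A Gorenstein HF is therefore \emph{symmetric}: $h_i=h_{e-i}$. Like any HF, it is also an \emph{$O$-sequence}, meaning that it obeys Macaulay's growth bound.

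Stanley \cite{St} characterized the Gorenstein HFs of codimension three. They are the \emph{SI-sequences}, that is, the symmetric sequences whose first half has an $O$-sequence as its first difference. SI-sequences are Gorenstein in any codimension (see \cite{Ha}), but Stanley's example $(1,13,12,13,1)$ shows that there are others. Many more have been found since: nonunimodal ones in codimension five \cite{BI}, ones with many valleys \cite{Bo}, ones whose first half is ordered in a prescribed way \cite{HN}, and unimodal ones that are not SI \cite{MZ2}. An explicit description of all Gorenstein HFs has long been regarded as out of reach (see \cite{MZ,PSZ,Za}).

Two more modest programs have been pursued in its place. The first looks for the least value of $h_i$, given $r$ and $e$. Migliore, Nagel and Zanello found its asymptotic behavior \cite{MNZ1,MNZ2}, proving in particular Stanley's conjecture that for $e=4$ the least $h_2$ is asymptotic to $(6r)^{2/3}$. See \cite{BGIZ,MZ} for some exact values. The second looks for structure in the set of Gorenstein HFs. Zanello's \emph{Gorenstein Interval Conjecture} (GIC) \cite{Za} asserts that if two Gorenstein HFs differ only in degrees $i$ and $e-i$, then every symmetric sequence between them is Gorenstein. Park, Stanley and Zanello \cite{PSZ} proved it for $e\le5$.

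In this paper we return to the classification problem itself. For $j\ge0$ and $n\ge1$, let
$$D_j(n)=\binom{n+j-1}{j}$$
be the number of monomials of degree $j$ in $n$ variables, and put $D_j(n)=0$ if $j\ge1$ and $n\le0$. Given a sequence $h$ of positive integers and $1\le j\le e$, set
$$n_j=n_j(h)=\min\{n: D_j(n)\ge h_j\}.$$
This is the number of variables needed to write down $h_j$ independent forms of degree $j$.

\begin{theorem}\label{main}
For each $e\ge4$ there is a positive integer $C=C(e)$ with the following property. Let $h=(1,h_1,\dots,h_{e-1},1)$ be a symmetric sequence of positive integers.
\begin{enumerate}
\item[(a)] If $h$ is Gorenstein, then for all $1\le i\le e/2$,
\begin{equation}\label{nec}
h_i\ge D_i(n_{i+1}-2)+D_{e-i}(n_{e-i+1}-2).
\end{equation}
\item[(b)] Conversely, $h$ is Gorenstein if for all $1\le i\le e/2$,
\begin{equation}\label{suf}
h_i\ge D_i(n_{i+1})+D_{e-i}(n_{e-i+1}+C).
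\end{equation}
\end{enumerate}
\end{theorem}

Roughly speaking, the first summand is the lower bound that Macaulay's theorem gives for $h_i$ in terms of $h_{i+1}$. The second is the bound it gives for $h_{e-i}=h_i$ in terms of $h_{e-i+1}=h_{i-1}$. The theorem says that these two bounds must be added, and that there is no other obstruction, apart from a bounded change in the numbers $n_j$. The ratio of the right sides of \eqref{nec} and \eqref{suf} tends to 1 as the entries grow.

We thus obtain a complete asymptotic classification in each socle degree (Corollary \ref{asym}). It yields a logarithmic convexity property, which contains an asymptotic version of the GIC (Corollary \ref{convex}). It shows that every symmetric $O$-sequence is within a factor $2+o(1)$ of a Gorenstein HF (Corollary \ref{two}). We also find how far a Gorenstein HF can fall after growing maximally through any given degree (Corollary \ref{least}). For instance, a sextic in $r$ variables can have linearly independent second partials and only about $\frac13(12r^2)^{3/4}$ independent third partials, and this is best possible.

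Theorem \ref{main} is not an exact classification. It does not decide the sequences that satisfy \eqref{nec} but not \eqref{suf}, and so it does not decide the GIC as originally stated. Also, since $C$ depends on $e$, part (b) concerns codimensions that are large compared with the socle degree.

Part (a) has a short proof by reduction modulo a general linear form, in the spirit of \cite{MNZ1,MNZ2}. The main work is part (b). There we build a form whose spaces of partial derivatives have the required dimensions, one degree at a time. The classical way to raise such a dimension is to add powers of linear forms \cite{Ia,Za}, but this also raises the entries closer to the middle. We use instead sums of monomials indexed by rectangular arrays, with one variable for each row and one for each column. These can raise one entry a great deal while barely affecting the later ones, and a Borel degeneration tells us which arrays to use. Arrays with one row give the trivial extensions of \cite{St}. In general our forms come from the tensors associated with complete bipartite graphs, and the estimate of their ranks by cuts is a familiar one in complexity theory (see, e.g., \cite{CZ}).

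\section{Preliminary notions and some tools}

We use \emph{Macaulay's inverse systems}, for which we refer to \cite{IK}. Let $R=k[x_1,\dots,x_r]$ act on $S=k[y_1,\dots,y_r]$ by $x_l\circ F=\partial F/\partial y_l$. This makes $R_j$ dual to $S_j$, and we write $W^\perp\subset R_j$ for the annihilator of a subspace $W\subset S_j$. For $F\in S_e$, let
$$M_j(F)=R_{e-j}\circ F\subset S_j,\qquad h_j(F)=\dim M_j(F).$$
The Gorenstein HFs of socle degree $e$ and codimension at most $r$ are exactly the sequences $(h_0(F),\dots,h_e(F))$ with $0\ne F\in S_e$.

For subspaces $U\subset R_j$ and $V\subset R_{e-j}$, we denote by $\rk(F;U,V)$ the rank of the bilinear form $(P,Q)\mapsto PQ\circ F$ on $U\times V$. Thus, for any $W\subset S_j$,
\begin{equation}\label{rank}
\rk(F;W^\perp,R_{e-j})=\dim (M_j(F)+W)-\dim W.
\end{equation}
If $X\subset S_1$ is a subspace, $X^j\subset S_j$ is its $j$th symmetric power. We put $[a]=\{1,\dots,a\}$, and we write $|u|=u_1\cdots u_j$ for the \emph{product} of the entries of $u\in[a]^j$. The identity $D_j(n)-D_j(n-1)=D_{j-1}(n)$ will be used freely.

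The first lemma is a standard weak form of Macaulay's theorem.

\begin{lemma}\label{mac}
Let $B$ be a standard graded algebra, and let $j,n\ge1$. If $\dim B_j\le D_j(n)$, then
$$\dim B_{j+1}\le\frac{n+j}{j+1}\dim B_j\le D_{j+1}(n).$$
In particular, $n_1\ge n_2\ge\dots\ge n_e$ for any $O$-sequence.
\end{lemma}

\begin{proof}
By Macaulay's theorem (\cite{BH}, Section 4.2), we may assume that $B$ is defined by a lex-segment ideal. Its standard monomials of degree $j$ then involve at most $n$ variables altogether, and those of degree $j+1$ involve no others. Consider the pairs $(P,x)$, where $P$ is a standard monomial of degree $j$ and $x$ is one of these variables. Weight each pair by the exponent of $x$ in $xP$. Each $P$ carries total weight at most $n+j$, and each standard monomial of degree $j+1$ arises as $xP$ with total weight $j+1$.
\end{proof}

The next fact is also well known; it underlies Flanders' work on spaces of matrices of bounded rank \cite{Fl}.

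\begin{lemma}\label{pencil}
Let $\varphi,\psi$ be bilinear forms on the same pair of finite-dimensional spaces, and let $U,V$ be the left and right kernels of $\varphi$. Then, for all but finitely many $t\in k$,
$$\rk(\varphi+t\psi)\ge\rk\varphi+\rk(\psi|_{U\times V}).$$
\end{lemma}

\begin{proof}
Choose bases in which $\varphi$ is an identity block bordered by zeros. Let $\Psi$ be a nonsingular submatrix of $\psi|_{U\times V}$ of maximal size $p$. The minor of $\varphi+t\psi$ on the rows and columns of the identity block and of $\Psi$ equals $t^p\det\Psi$ plus terms of higher degree in $t$.
\end{proof}

A subspace of $k[x_1,\dots,x_a]_j$ is \emph{strongly stable} if it is spanned by monomials and, whenever it contains $x_{u_1}\cdots x_{u_j}$, it contains every $x_{u'_1}\cdots x_{u'_j}$ with $u'_1\le u_1,\dots,u'_j\le u_j$. Let $\mathcal B$ be the group of linear changes of $x_1,\dots,x_a$ that preserve each space $\langle x_1,\dots,x_l\rangle$. It acts dually on $k[y_1,\dots,y_a]$, so that $g(P\circ G)=gP\circ gG$, and there it preserves each space $\langle y_l,\dots,y_a\rangle$.

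\begin{lemma}\label{borel}
Let $U\subset k[x_1,\dots,x_a]_j$ and $V\subset k[x_1,\dots,x_a]_m$ be subspaces. There are strongly stable subspaces $U_0,V_0$, of the same degrees and dimensions as $U,V$, such that for every $G\in k[y_1,\dots,y_a]_{j+m}$ some $g\in\mathcal B$ satisfies
$$\rk(gG;U,V)\ge\rk(G;U_0,V_0).$$
\end{lemma}

\begin{proof}
Over $\overline k$, consider the closure of the $\mathcal B$-orbit of $(U,V)$ in a product of two Grassmannians. By Borel's fixed point theorem (\cite{Bor}, Theorem 10.4), it contains a fixed point $(U_0,V_0)$. In characteristic zero, $\mathcal B$-fixed subspaces are strongly stable (\cite{Ei}, Theorem 15.23), and so they are defined over $k$. Since rank is lower semicontinuous, the elements $g$ with $\rk(G;g^{-1}U,g^{-1}V)\ge\rk(G;U_0,V_0)$ form a nonempty open subset of $\mathcal B$. This subset has a $k$-point, because $k$ is infinite.
\end{proof}

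Our last tool is an instance of Rankin's trick.

\begin{lemma}\label{box}
Given $j\ge1$ and $\gamma>0$, there is $c>0$ such that, for all $a$, any set of $d\ge1$ elements of $[a]^j$ contains some $u$ with $|u|\ge c\,d\,(d/a^j)^\gamma$.
\end{lemma}

\begin{proof}
Let $p$ be the largest value of $|u|$ on the set, and let $\sigma=1/(1+\gamma)$. Then
$$d\le\sum_{u\in[a]^j}(p/|u|)^\sigma\le p^\sigma\left(\frac{a^{1-\sigma}}{1-\sigma}\right)^j.$$
Now raise both sides to the power $1+\gamma$.
\end{proof}

\section{Proof of the necessary condition}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $A$ be Gorenstein with HF $h$. Choose $\ell\in A_1$ so that the multiplication $\ell:A_{i-1}\to A_i$ has the largest possible rank, and let $K\subset A_{i-1}$ be its kernel. The bilinear form $(f,f')\mapsto\ell ff'$ on $A_{i-1}\times A_{e-i}$ has kernels $K$ and $(0:\ell)_{e-i}$. By Lemma \ref{pencil} and the choice of $\ell$, we have $A_1\cdot K\cdot(0:\ell)_{e-i}=0$. The orthogonal complement of $(0:\ell)_{e-i}$ in $A_i$ is $\ell A_{i-1}$, so $A_1K\subset\ell A_{i-1}$. We may therefore write
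$$h_i=p+q+w,\qquad p=\dim(A/\ell A)_i,\quad q=\dim A_1K,\quad w\ge0.$$
Since $\ell$ annihilates $A_1K$, we have $\dim\ell A_i\le p+w$. Also, $\dim\ell A_{i-1}=q+w$. Hence
\begin{equation}\label{pq}
h_{i+1}\le\dim(A/\ell A)_{i+1}+p+w,\qquad h_{e-i+1}=h_{i-1}=\dim K+q+w.
\end{equation}

We claim that $p+w/2\ge D_i(n)$, where $n=n_{i+1}-2$. We may assume $n\ge1$ and $p\le D_i(n)$. Put $\kappa=1+\frac{n+i}{i+1}\ge2$. The definition of $n_{i+1}$, together with \eqref{pq} and Lemma \ref{mac}, gives
$$\kappa D_i(n)=D_i(n)+D_{i+1}(n)\le D_{i+1}(n+1)<h_{i+1}\le\kappa p+w,$$
and the claim follows.

By duality, the algebra $A/(0:K)$ has dimension $q$ in degree $e-i$ and dimension $\dim K$ in degree $e-i+1$. The same argument, applied to this algebra and the second relation in \eqref{pq}, gives $q+w/2\ge D_{e-i}(n_{e-i+1}-2)$. Adding the two inequalities proves \eqref{nec}.
\end{proof}

\section{Proof of the sufficient condition}

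Fix $e\ge4$. In this section, the positive constants $c_0,c_1$ and all constants implied by the $O$-notation depend only on $e$.

For $F\in S_e$, a subspace $Y\subset S_1$, and $1\le i\le e/2$, define the \emph{defect}
$$\delta_i(F,Y)=\rk\left(F;(Y^i)^\perp,(Y^{e-i})^\perp\right).$$
It is subadditive in $F$, and it does not increase when $Y$ is enlarged. Applying \eqref{rank} to $W+Y^i$, we obtain for any $W\subset S_i$ that
\begin{equation}\label{defect}
\dim(M_i(F)+W)\le\dim(W+Y^i)+\dim Y^{e-i}+\delta_i(F,Y).
\end{equation}
The first two terms on the right will produce the two summands of \eqref{suf}. Our task is to keep the third one small, and we begin with the forms that allow us to do so.

\begin{lemma}\label{array}
Let $j+m=e$ with $j,m\ge1$, let $a\ge b\ge1$, and put $Y=\langle y_{a-b+1},\dots,y_a\rangle$. Let $u\in[a]^j$ and $v\in[b]^m$, and let $T$ be a real number with $1<T\le\min\{|u|,|v|\}$. For $I\subset[j]$ and $J\subset[m]$, set
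$$\alpha(I)=\sum_{\rho\in I}\frac{\log u_\rho}{\log|u|},\qquad\beta(J)=\sum_{\tau\in J}\frac{\log v_\tau}{\log|v|}.$$
Then there is a form $G\in k[y_1,\dots,y_a]_e$ such that:
\begin{enumerate}
\item[(i)] $h_j(G)\le2^eT$;
\item[(ii)] $\rk(G;U_0,V_0)\ge c_0T$ for all strongly stable spaces $U_0$ and $V_0$ that contain, respectively, $x_{u_1}\cdots x_{u_j}$ and $x_{a-b+v_1}\cdots x_{a-b+v_m}$;
\item[(iii)] for $1\le i\le e/2$,
$$\delta_i(G,Y)\le\sum T^{\alpha(I)\beta(J^c)+\alpha(I^c)\beta(J)},$$
where the sum is over the pairs $(I,J)$ with $\#I+\#J=i$ and $\emptyset\ne I\ne[j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_{\rho\tau}=\lfloor T^{\alpha(\{\rho\})\beta(\{\tau\})}\rfloor\ge1$, and let $\Omega$ be the set of $j\times m$ arrays whose $(\rho,\tau)$ entry belongs to $[q_{\rho\tau}]$. Since $\alpha([j])=\beta([m])=1$,
$$2^{-jm}T\le\#\Omega\le T.$$
There are at most $T^{\alpha(\{\rho\})}\le u_\rho$ possibilities for row $\rho$. Number them by distinct elements of $[u_\rho]$, and let $\mathrm{row}_\rho(\omega)$ be the number given to row $\rho$ of $\omega\in\Omega$. Define $\mathrm{col}_\tau(\omega)\in[v_\tau]$ in the same way. We take
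$$G=\sum_{\omega\in\Omega}\ \prod_{\rho=1}^jy_{\mathrm{row}_\rho(\omega)}\prod_{\tau=1}^my_{a-b+\mathrm{col}_\tau(\omega)}.$$

Consider the matrix $(PQ\circ G)$, whose rows and columns are indexed by the monomials $P$ of degree $j$ and $Q$ of degree $m$. A monomial of degree $e$ has at most $2^e$ divisors, so this matrix has at most $2^e\#\Omega$ nonzero entries. This proves (i).

For (ii), let $P_\omega=\prod_\rho x_{\mathrm{row}_\rho(\omega)}$ and $Q_\omega=\prod_\tau x_{a-b+\mathrm{col}_\tau(\omega)}$. Strong stability gives $P_\omega\in U_0$ and $Q_\omega\in V_0$. Moreover $P_\omega Q_\omega\circ G\ne0$, since the characteristic is zero and no terms of $G$ cancel. An array is determined by the list of its rows, and also by the list of its columns. Hence $\omega\mapsto P_\omega$ is at most $j!$-to-one, and $\omega\mapsto Q_\omega$ is at most $m!$-to-one.

Call $Q$ \emph{light} if its column in the matrix has at most $2^{e+1}m!$ nonzero entries. At most $\#\Omega/(2\,m!)$ monomials are not light, so $Q_\omega$ is light for at least half of the arrays $\omega$. The submatrix indexed by the monomials of $U_0$ and the light monomials of $V_0$ thus has at least $\#\Omega/(2\,j!)$ nonzero rows. Choose columns of this submatrix that form a basis of its column space. Every nonzero row has a nonzero entry in one of them, so the rank is at least $\#\Omega/(2^{e+2}j!\,m!)$. This proves (ii).

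For (iii), recall that for linear forms $L_1,\dots,L_e$ and operators $P\in R_i$, $Q\in R_{e-i}$, the Leibniz rule gives
$$PQ\circ(L_1\cdots L_e)=\sum_{Z\subset[e],\ \#Z=i}\Big(P\circ\prod_{l\in Z}L_l\Big)\Big(Q\circ\prod_{l\notin Z}L_l\Big).$$
Apply this to each term of $G$. It expresses $(P,Q)\mapsto PQ\circ G$ as a sum of bilinear forms $\psi_{I,J}$ with $\#I+\#J=i$. Each $\psi_{I,J}$ is a sum over $\Omega$, in which $P$ acts on the variables attached to the rows in $I$ and the columns in $J$, and $Q$ acts on the others. The variables attached to columns lie in $Y$. Hence $\psi_{I,J}$ vanishes on $(Y^i)^\perp\times(Y^{e-i})^\perp$ if $I=\emptyset$ or $I=[j]$.

For any other pair $(I,J)$, fix the entries of $\omega$ in the blocks $I\times J^c$ and $I^c\times J$. The factor involving $P$ then depends only on the block $I\times J$, and the factor involving $Q$ only on the block $I^c\times J^c$. Summing over these last two blocks gives a bilinear form of rank at most one. So $\rk\psi_{I,J}$ is at most the number of ways to fill the first two blocks, which is at most $T^{\alpha(I)\beta(J^c)+\alpha(I^c)\beta(J)}$.
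\end{proof}

The next proposition is the key step. It lets us raise one entry to an exact prescribed value, at the price of a defect that is smaller than $\dim Y^{e-i}$ by a factor of order $\dim Y$.

\begin{proposition}\label{raise}
Let $j+m=e$ with $1\le j<m$. Let $Y\subset X\subset S_1$ have dimensions $1\le b\le a$, where $D_j(a-1)\le D_m(b)$. Let $F\in S_e$, let $W\subset S_j$ be a subspace, and let $H$ be an integer with
$$\dim(M_j(F)+W)\le H\le\min\left\{\dim(M_j(F)+W+X^j),\ D_m(b-1)\right\}.$$
Then there is $G\in X^e$ such that:
\begin{enumerate}
\item[(i)] $\dim(M_j(F+G)+W)=H$;
\item[(ii)] $h_l(F+G)\ge h_l(F)$ for all $l$;
\item[(iii)] $\delta_i(G,Y)=O(b^{e-i-1})$ for $1\le i\le e/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose coordinates with $X=\langle y_1,\dots,y_a\rangle$ and $Y=\langle y_{a-b+1},\dots,y_a\rangle$, and put $N=b^m$. The hypotheses give $H\le N$ and $a^j=O(N)$.

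We add elements of $X^e$ to $F$ one after another, and keep writing $F$ for the current form. This never changes the space $M_j(F)+W+X^j$. Each new summand is multiplied by a general scalar, so that no $h_l(F)$ ever decreases. Let
$$d=H-\dim(M_j(F)+W).$$
We must bring $d$ down to exactly zero, while controlling the sum of the defects of the summands.

Suppose $d>0$, and consider the bilinear form $(P,Q)\mapsto PQ\circ F$ on $W^\perp\times R_m$. Its left kernel is $(M_j(F)+W)^\perp$. By \eqref{rank}, its right kernel has codimension at most $H-d$. Let $U$ and $V$ be the images of these kernels in $R/(x_{a+1},\dots,x_r)=k[x_1,\dots,x_a]$. Then
\begin{equation}\label{UV}
\begin{aligned}
\dim U&=\dim(M_j(F)+W+X^j)-\dim(M_j(F)+W)\ge d,\\
\operatorname{codim}V&\le D_m(b-1)-d.
\end{aligned}
\end{equation}
By \eqref{rank} and Lemma \ref{pencil}, adding a general multiple of $G'\in X^e$ lowers $d$ by at least $\rk(G';U,V)$ and by at most $h_j(G')$.

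Both $U$ and $V$ are nonzero, so the choice $G'=L^e$ with $L\in X$ general lowers $d$ by exactly one. All defects of $L^e$ are at most one, and $e-i-1\ge1$ for $i\le e/2$. Hence we can finish with powers of linear forms as soon as $d=O(b)$. In particular, since $d\le N$, we may assume that $b$ exceeds any given constant depending on $e$.

Using $j<m$, fix real numbers $\lambda,\lambda',\eta,\gamma$, in this order and depending only on $j$ and $m$, such that
\begin{gather*}
1-\frac1j<\lambda<\lambda'<1-\frac1m,\qquad 0<\eta<\min\left\{1-\frac{1-1/j}{\lambda},\ \frac{1-\lambda/\lambda'}{m}\right\},\\
0<\gamma<\eta,\qquad 1-\frac{1+\gamma}m>\lambda'.
\end{gather*}

\emph{Choice of a summand.} Let $U_0,V_0$ be given by Lemma \ref{borel}. By \eqref{UV}, $U_0$ contains at least $d$ monomials, and $V_0$ contains at least
$$D_m(b)-D_m(b-1)+d=D_{m-1}(b)+d$$
monomials in $x_{a-b+1},\dots,x_a$. Put
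$$T=c_1d\,(d/N)^\gamma,$$
where $c_1\le2^{-e}$ is a sufficiently small constant. Lemma \ref{box} provides $u\in[a]^j$ and $v\in[b]^m$ with
$$x_{u_1}\cdots x_{u_j}\in U_0,\qquad x_{a-b+v_1}\cdots x_{a-b+v_m}\in V_0,\qquad |u|\ge T,\qquad|v|\ge T.$$
Since $D_{m-1}(b)\ge N^{1-1/m}/m!$, the same lemma also bounds $|v|$ below by a constant multiple of $N^{1-(1+\gamma)/m}$. As $b$ is large, we get
\begin{equation}\label{vlarge}
|v|\ge N^{\lambda'}.
\end{equation}

If $T\le1$, then $d=O(N^\gamma)=O(b)$, because $\gamma<1/m$, and we finish with powers of linear forms. Otherwise, take the form of Lemma \ref{array} and move it by the element of $\mathcal B$ given by Lemma \ref{borel}. Call the result $G'$. Since $\mathcal B$ preserves $Y$, the form $G'$ still satisfies parts (i) and (iii) of Lemma \ref{array}, and $\rk(G';U,V)\ge c_0T$. Adding a general multiple of $G'$ therefore lowers $d$ by at least $c_0T$ and by at most $2^eT\le d$.

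\emph{Defect of a summand.} Fix $1\le i\le e/2$ and put $w=e-i-1\ge1$. We claim that
\begin{equation}\label{gain}
\delta_i(G',Y)\le2^e\,b^w\,(T/N)^\eta.
\end{equation}
Let $(I,J)$ be a pair occurring in Lemma \ref{array}(iii). Both $I$ and $I^c$ are nonempty, so $\#J\le i-1\le w$ and $\#J^c\le w$. Set
$$\theta=\alpha(I),\qquad E=T^{\beta(J)},\qquad E'=T^{\beta(J^c)}.$$
Then $EE'=T$. Since $T\le|v|$, we also have $E\le b^{\#J}$ and $E'\le b^{\#J^c}$. The pair $(I,J)$ contributes $E^{1-\theta}E'^{\,\theta}$ to the sum, and it suffices to bound this by $b^w(T/N)^\eta$.

Suppose first that $T\ge N^\lambda$. Then $|u|\ge N^\lambda$, while $u_\rho\ge|u|/a^{j-1}$ and $a^j=O(N)$. For large $b$ and every $\rho$, it follows that
$$\alpha(\{\rho\})\ge1-\frac{(j-1)\log a}{\lambda\log N}\ge\eta.$$
Thus both $\theta$ and $1-\theta$ are at least $\eta$, and
$$E^{1-\theta}E'^{\,\theta}\le b^w\left(\frac E{b^{\#J}}\right)^{1-\theta}\left(\frac{E'}{b^{\#J^c}}\right)^\theta\le b^w\left(\frac TN\right)^\eta.$$

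Suppose instead that $T<N^\lambda$. By \eqref{vlarge}, $T\le|v|^{\lambda/\lambda'}$, so $E$ and $E'$ are both at most $b^{w\lambda/\lambda'}$. Hence
$$E^{1-\theta}E'^{\,\theta}\le b^{w}\,b^{-(1-\lambda/\lambda')}\le b^wN^{-\eta}\le b^w(T/N)^\eta.$$
This proves \eqref{gain}.

\emph{Total defect.} For an integer $l\ge0$, consider the steps of the above kind that begin with $2^{-l-1}N<d\le2^{-l}N$. Each lowers $d$ by at least $c_0c_12^{-(l+1)(1+\gamma)}N$, so there are $O(2^{\gamma l})$ of them. By \eqref{gain} and $T\le d$, each has defect $O(2^{-\eta l}b^w)$. Since $\gamma<\eta$, the defects add up to
$$O\Big(b^w\sum_{l\ge0}2^{(\gamma-\eta)l}\Big)=O(b^w).$$
The final powers of linear forms contribute $O(b)$. The sum $G$ of all the summands has the required properties.
\end{proof}

We can now prove Theorem \ref{main}(b), in a form that also allows an initial stretch of maximal growth. Inequality \eqref{suf} for $i=1$ implies $n_2\le h_1$, so Theorem \ref{main}(b) follows from the case $s=1$.

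\begin{theorem}\label{exist}
There is a positive integer $C=C(e)$ with the following property. Let $h=(1,h_1,\dots,h_{e-1},1)$ be a symmetric sequence of positive integers, and let $1\le s\le e/2$. Suppose that $h_l=D_l(r)$ for $l\le s$, that $h_{s+1}\le D_{s+1}(r)$, and that \eqref{suf} holds for $s<i\le e/2$. Then $h$ is Gorenstein.
\end{theorem}

\begin{proof}
Let $f=\lfloor e/2\rfloor$. For $s<i\le f$, inequality \eqref{suf} and the symmetry of $h$ give
$$n_i\ge n_{i+1}\qquad\text{and}\qquad n_{e-i}\ge n_{e-i+1}+C.$$
In particular $r=n_s\ge n_{s+1}\ge\dots\ge n_{e-s}$. For $s\le j\le f+1$, let $X_j=\langle y_1,\dots,y_{n_j}\rangle$. For $s\le j<f$, let $b_j=n_{e-j}+1$ and $Y_j=\langle y_1,\dots,y_{b_j}\rangle$. The spaces $X_j$ decrease and the spaces $Y_j$ increase. Moreover $Y_j\subset X_{j+1}$, because $b_j\le n_{e-j-1}\le n_{j+1}$.

Starting from $F_{s-1}=0$, we construct forms $F_j\in S_e$, for $s\le j<f$, such that:
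\begin{enumerate}
\item[(A)] $h_l(F_j)=h_l$ for all $l\le j$;
\item[(B)] $M_j(F_j)\supset X_{j+1}^j$;
\item[(C)] $\delta_i(F_j,Y_j)=O(b_j^{e-i-1})$ for $1\le i\le e/2$, with a constant that does not depend on $C$.
\end{enumerate}

Suppose that $F_{j-1}$ has been constructed, where $s\le j\le f$. We make two observations. The first is that
\begin{equation}\label{room}
\dim\left(M_j(F_{j-1})+X_{j+1}^j\right)\le h_j,
\end{equation}
provided that $C$ is large enough in terms of $e$. For $j=s$ this holds because $h_s=\dim S_s$. For $j>s$, let $b=b_{j-1}=n_{e-j+1}+1$. Since $b\le n_{j+1}+1$, we have
$$\dim(X_{j+1}^j+Y_{j-1}^j)\le D_j(n_{j+1})+D_{j-1}(b)\le D_j(n_{j+1})+b^{e-j-1}.$$
By \eqref{defect} and (C), the left side of \eqref{room} is therefore at most
$$D_j(n_{j+1})+D_{e-j}(b)+O(b^{e-j-1}).$$
On the other hand, \eqref{suf} gives
$$h_j\ge D_j(n_{j+1})+D_{e-j}(b)+(C-1)D_{e-j-1}(b).$$
As $D_{e-j-1}(b)\ge b^{e-j-1}/e!$, a large enough $C$ yields \eqref{room}.

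The second observation concerns $j>s$. Differentiating in (B) shows that $M_l(F_{j-1})\supset X_j^l$ for all $l<j$. Hence $M_l(F_{j-1}+G)\subset M_l(F_{j-1})$ for all such $l$ and all $G\in X_j^e$. So if adding $G\in X_j^e$ lowers no entry of the HF, then it leaves the entries of degree less than $j$ unchanged.

Now let $j<f$. We apply Proposition \ref{raise} twice, with $Y=Y_j$ and $H=h_j$. Note that
$$D_j(n_{j+1}-1)\le D_j(n_j-1)<h_j=h_{e-j}\le D_{e-j}(b_j-1).$$
First take $F=F_{j-1}$, $X=X_j$ and $W=X_{j+1}^j$. The remaining hypotheses hold by \eqref{room} and because $\dim X_j^j\ge h_j$. We obtain a form $F'$ with
$$\dim\left(M_j(F')+X_{j+1}^j\right)=h_j.$$
Next take $F=F'$, $X=X_{j+1}$ and $W=0$. We obtain a form $F_j\in F'+X_{j+1}^e$ with $h_j(F_j)=h_j$. The space $M_j(F_j)$ lies in $M_j(F')+X_{j+1}^j$ and has the same dimension, which proves (B). Property (A) follows from the second observation if $j>s$, and from $M_s(F_s)=S_s$ if $j=s$. Property (C) follows from Proposition \ref{raise}(iii), the subadditivity of the defect, and the fact that the $Y_j$ increase. This completes the construction of $F_{f-1}$.

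It remains to adjust degree $f$. By \eqref{room}, $h_f(F_{f-1})\le h_f$. Suppose that a form $F$ has $h_f(F)<h_f$. The two kernels of $(P,Q)\mapsto PQ\circ F$ on $R_f\times R_{e-f}$ have codimension $h_f(F)$, which is less than $\dim X_f^f\le\dim X_f^{e-f}$. So, for general $L\in X_f$, neither kernel annihilates $L^e$. By Lemma \ref{pencil}, adding a general multiple of $L^e$ raises $h_f(F)$ by exactly one and lowers no entry.

Repeating this step, starting from $F_{f-1}$, we reach a form $F$ with $h_f(F)=h_f$. We have $h_l(F)=h_l$ for $l<f$, by the second observation if $f>s$, and because $M_s(F)=S_s$ if $f=s$. By symmetry, $F$ has HF $h$.
\end{proof}

\section{Consequences in large codimension}

We keep $e\ge4$ fixed. For real $x>0$ and $1\le i\le e/2$, put
$$\phi_j(x)=\frac{\left((j+1)!\,x\right)^{j/(j+1)}}{j!},\qquad\Phi_i(h)=\phi_i(h_{i+1})+\phi_{e-i}(h_{i-1}).$$

\begin{corollary}\label{asym}
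Let $h=h^{(\nu)}$, $\nu=1,2,\dots$, be symmetric sequences of positive real numbers with $h_0=h_e=1$, such that $h_i\to\infty$ as $\nu\to\infty$ for $0<i<e$. The following are equivalent:
\begin{enumerate}
\item[(i)] there are Gorenstein HFs $g=g^{(\nu)}$ of socle degree $e$ with $g_i/h_i\to1$ for all $i$;
\item[(ii)] $\Phi_i(h)\le(1+o(1))h_i$ for all $1\le i\le e/2$;
\item[(iii)] for every $\varepsilon>0$, the sequence
$$h^\varepsilon=\left(1,\lceil(1+\varepsilon)h_1\rceil,\dots,\lceil(1+\varepsilon)h_{e-1}\rceil,1\right)$$
is Gorenstein for all large $\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a sequence $g$ of positive integers, $n_j(g)=(j!\,g_j)^{1/j}+O(1)$. So if $g$ is symmetric and its inner entries tend to infinity, the right sides of \eqref{nec} and \eqref{suf} are both asymptotic to $\Phi_i(g)$. Thus (i) implies (ii), by Theorem \ref{main}(a).

The exponents of the functions $\phi_j$ occurring in $\Phi_i$ are at most $1-1/e$. Hence (ii) gives
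$$\Phi_i(h^\varepsilon)\le(1+o(1))(1+\varepsilon)^{-1/e}\,h^\varepsilon_i,$$
and (iii) follows from Theorem \ref{main}(b). To obtain (i) from (iii), let $\varepsilon$ tend to zero slowly enough.
\end{proof}

Note that the inner entries of a symmetric $O$-sequence tend to infinity with the codimension. Indeed, $h_{e-1}=r$, and $n_i\ge n_{e-1}$ for $0<i<e$ by Lemma \ref{mac}.

\begin{corollary}\label{convex}
For every $\varepsilon>0$ there is $r_0=r_0(e,\varepsilon)$ with the following property. Let $h'$ and $h''$ be Gorenstein HFs of socle degree $e$ and codimension at least $r_0$, let $0\le\theta\le1$, and set $h_i=(h'_i)^\theta(h''_i)^{1-\theta}$. Then $h^\varepsilon$ is Gorenstein. The same holds for $h_i=\min\{h'_i,h''_i\}$.
\end{corollary}

\begin{proof}
Otherwise there is a sequence of counterexamples whose codimensions tend to infinity. Both $h'$ and $h''$ then satisfy Corollary \ref{asym}(ii). In the first case, H\"older's inequality gives $\Phi_i(h)\le\Phi_i(h')^\theta\Phi_i(h'')^{1-\theta}$. In the second, $\Phi_i(h)\le\min\{\Phi_i(h'),\Phi_i(h'')\}$. So $h$ satisfies (ii), and hence (iii), which is a contradiction.
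\end{proof}

If $h'$ and $h''$ differ only in degrees $i$ and $e-i$, every symmetric sequence between them is such a weighted geometric mean. Thus the conclusion of the GIC holds in every socle degree up to a factor $1+o(1)$ in each entry. Moreover, to this precision, one may vary all the entries at once.

\begin{corollary}\label{two}
For every $\varepsilon>0$ there is $r_0=r_0(e,\varepsilon)$ with the following property. Let $g$ be a symmetric $O$-sequence of socle degree $e$ and codimension at least $r_0$. Set $h_i=2g_i$ if $0<i<e$ and $g_{i-1}>g_i<g_{i+1}$, and $h_i=g_i$ otherwise. Then $h^\varepsilon$ is Gorenstein.
\end{corollary}

\begin{proof}
As before, it suffices to check Corollary \ref{asym}(ii) as the codimension tends to infinity. Lemma \ref{mac} and symmetry show that each of the two summands of $\Phi_i(g)$ is at most $(1+o(1))g_i$. A neighbor of $g_i$ that is larger than $g_i$ is not doubled, so it contributes at most $(1+o(1))g_i$ to $\Phi_i(h)$. A neighbor that is not larger contributes $o(g_i)$, even if it is doubled. Finally, if both neighbors are larger, then $h_i=2g_i$.
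\end{proof}

The factor 2 cannot be lowered. Indeed, $(1,D_3(n),D_2(n),D_3(n),1)$ is an $O$-sequence, while by \eqref{nec} a Gorenstein HF with $e=4$ and $h_1\ge D_3(n)$ has $h_2\ge2D_2(n-2)$.

\begin{corollary}\label{least}
Let $1\le s<i\le e/2$, and put $z=\left((e-s)!\,r^s/s!\right)^{1/(e-s)}$. Let $\kappa_i=2$ if $i=e/2$, and $\kappa_i=1$ otherwise. Among the Gorenstein HFs of socle degree $e$ and codimension $r$ with $h_s=D_s(r)$, the least value of $h_i$ is
$$\kappa_i\frac{z^{e-i}}{(e-i)!}+O(z^{e-i-1})\qquad(r\to\infty).$$
\end{corollary}

\begin{proof}
All these HFs have the same value of $n=n_{e-s}$, and $n=z+O(1)$. Lemma \ref{mac} gives $h_i=h_{e-i}>D_{e-i}(n-1)$. For $i=e/2$, Lemma \ref{mac} and \eqref{nec} give $h_i\ge2D_i(n-2)$. This proves the lower bound.

For the upper bound, let $N_l=n+(l-s)(C+1)$, and define a symmetric sequence by
$$h_l=D_l(r)\quad(l\le s),\qquad h_l=\kappa_lD_{e-l}(N_l)\quad(s<l\le e/2).$$
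Then $n_{e-l+1}=N_{l-1}$ for $s<l\le e/2$. Inequality \eqref{suf} is clear in degree $l=e/2$. For $s<l<e/2$, it reads
$$D_l(n_{l+1})\le D_{e-l}(N_l)-D_{e-l}(N_l-1)=D_{e-l-1}(N_l).$$
This is an equality if $e=2l+1$. Otherwise it holds for large $r$, because its left side is $o(h_{l+1})=o(n^{e-l-1})$. Also $h_{s+1}\le D_{s+1}(r)$ for large $r$, so Theorem \ref{exist} applies.
\end{proof}

For $s=1$, the main term in Corollary \ref{least} is that of \cite{MNZ1,MNZ2}. At the other extreme, for $s=\lfloor e/2\rfloor-1$, Zanello (\cite{Za}, Theorem 2.3) proved that the possible middle entries form an interval, and the corollary locates its lower endpoint. For example,
$$\left(1,r,\tbinom{r+1}2,h_3,\tbinom{r+1}2,r,1\right)$$
is Gorenstein exactly when $\mu(r)\le h_3\le\binom{r+2}3$, where $\mu(r)=\frac13(12r^2)^{3/4}+O(r)$.

\begin{thebibliography}{99}

\bibitem{BI} D. Bernstein and A. Iarrobino: \emph{A nonunimodal graded Gorenstein Artin algebra in codimension five}, Comm. Algebra \textbf{20} (1992), 2323--2336.

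\bibitem{BGIZ} L. Bezerra, R. Gondim, G. Ilardi and G. Zappal\`a: \emph{On minimal Gorenstein Hilbert functions}, arXiv:2206.05572.

\bibitem{Bo} M. Boij: \emph{Graded Gorenstein Artin algebras whose Hilbert functions have a large number of valleys}, Comm. Algebra \textbf{23} (1995), 97--103.

\bibitem{Bor} A. Borel: ``Linear algebraic groups,'' Second Ed., Graduate Texts in Math. \textbf{126}, Springer (1991).

\bibitem{BH} W. Bruns and J. Herzog: ``Cohen-Macaulay rings,'' Revised Ed., Cambridge Studies in Advanced Math. \textbf{39}, Cambridge University Press (1998).

\bibitem{CZ} M. Christandl and J. Zuiddam: \emph{Tensor surgery and tensor rank}, Comput. Complexity \textbf{28} (2019), 27--56.

\bibitem{Ei} D. Eisenbud: ``Commutative algebra with a view toward algebraic geometry,'' Graduate Texts in Math. \textbf{150}, Springer (1995).

\bibitem{Fl} H. Flanders: \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

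\bibitem{Ha} T. Harima: \emph{Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3631--3638.

\bibitem{HN} T. Holleben and L. Nicklasson: \emph{Roller coaster Gorenstein algebras and Koszul algebras failing the weak Lefschetz property}, preprint (2025).

\bibitem{Ia} A. Iarrobino: \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem{IK} A. Iarrobino and V. Kanev: ``Power sums, Gorenstein algebras, and determinantal loci,'' Lecture Notes in Math. \textbf{1721}, Springer (1999).

\bibitem{MNZ1} J. Migliore, U. Nagel and F. Zanello: \emph{On the degree two entry of a Gorenstein $h$-vector and a conjecture of Stanley}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2755--2762.

\bibitem{MNZ2} J. Migliore, U. Nagel and F. Zanello: \emph{Bounds and asymptotic minimal growth for Gorenstein Hilbert functions}, J. Algebra \textbf{321} (2009), 1510--1521.

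\bibitem{MZ} J. Migliore and F. Zanello: \emph{Stanley's nonunimodal Gorenstein $h$-vector is optimal}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1--9.

\bibitem{MZ2} J. Migliore and F. Zanello: \emph{Unimodal Gorenstein $h$-vectors without the Stanley-Iarrobino property}, arXiv:1612.05522.

\bibitem{PSZ} S.G. Park, R.P. Stanley and F. Zanello: \emph{Proof of the Gorenstein Interval Conjecture in low socle degree}, J. Algebra \textbf{523} (2019); arXiv:1804.08745.

\bibitem{St} R.P. Stanley: \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{Za} F. Zanello: \emph{Interval Conjectures for level Hilbert functions}, J. Algebra \textbf{321} (2009), 2705--2715.

\end{thebibliography}

\end{document}
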